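\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\dx}{{\mathrm d}x}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Sharp uniqueness threshold for nonlocal cross-diffusion systems]
{The sharp kernel threshold for weak--weak uniqueness in multi-species
nonlocal cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
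Weak solutions with finite Boltzmann entropy and Fisher information to
nonlocal cross-diffusion systems on the torus $\T^d$, $d\ge2$, are shown to
be unique for arbitrary matrix kernels whose gradient exceeds the Lorentz
scale $L^{d,\infty}$ by a logarithmic weight satisfying the Osgood condition.
Neither symmetry nor positive semidefiniteness is required. For $d\ge3$, the
Osgood condition is also necessary, even among symmetric, positive
semidefinite kernels. At the scale $L^{d,\infty}$, Lipschitz stability holds
in the Hellinger distance alone. Finally, finite-energy weak solutions to a
three-dimensional Poisson--Nernst--Planck system with three species are
shown to be nonunique.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Populations or ions that diffuse and interact at a distance are described by
the equations
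\begin{equation}\label{1.eq}
  \pa_tu_i=\Delta u_i+\diver(u_i\na p_i[u]),\quad
  p_i[u]=\sum_{j=1}^nK_{ij}*u_j,\quad u_i(0)=u_{i,0},\quad i=1,\ldots,n,
\end{equation}
which we pose on $\T^d=\R^d/\mathbb Z^d$ with $d\ge2$. The matrix kernel $K$
is called symmetric if $K_{ij}(x)=K_{ji}(-x)$ and positive semidefinite if
the interaction energy
$\mathcal P[f]=\frac12\sum_i\int_{\T^d}f_ip_i[f]\dx$ is nonnegative on
$L^2(\T^d;\R^n)$. For such kernels, the Boltzmann entropy decreases and its
dissipation bounds $\na\sqrt{u_i}$ in $L^2((0,T)\times\T^d)$. Solutions with
this regularity form the entropy--Fisher class. We determine how singular
the kernel can be before uniqueness in this class is lost.

Our starting point is the theorem of J\"ungel, Nguyen, and Sun \cite{JNS26},
which improved the weak--strong uniqueness of \cite{JPZ22}. For symmetric,
positive semidefinite kernels with $\na K\in L^{d,\infty}$ or
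$K\in L^\infty$, they proved that entropy--Fisher solutions are unique and
stable with respect to $\mathcal H[u|v]+\lambda\mathcal P[u-v]$, where
\[
  \mathcal H[u|v]=\sum_{i=1}^n\int_{\T^d}(\sqrt{u_i}-\sqrt{v_i})^2\dx
\]
is the squared Hellinger distance. Their result covers the two-dimensional
Poisson--Nernst--Planck system. At the same critical scale, the Fisher
information had been used to prove uniqueness for the planar vorticity
equation \cite{FHM14} and the planar Keller--Segel equation \cite{EgMi16}.
Divergence-free interaction fields in $L^{d,\infty}$ are treated in
\cite{RZZ25}, and Besov kernels, with conditions on the initial data adapted
to the kernel, in \cite{CJM23}. On the negative side, nonuniqueness is known
for supercritical external drifts \cite{Lu26,RZZ25} and, by spectral
instability, for the attractive Keller--Segel equation in dimensions
$3\le d\le9$ \cite{LuPa26}. We know of no earlier counterexample for
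\eqref{1.eq} with a positive semidefinite kernel.

We show that the structural conditions of \cite{JNS26} can be dropped and
that the threshold lies beyond $L^{d,\infty}$. Let $f^*$ be the nonincreasing
rearrangement of $|f|$. For a weight $A$ of logarithmic type, we denote by
$\mathcal K_A$ the class of matrix kernels, of any size $n$, with
$K_{ij}\in W^{1,1}(\T^d)$ and
\begin{equation}\label{1.K}
  (\na K_{ij})^*(s)\le Cs^{-1/d}A(s)\quad\mbox{for }0<s\le1.
\end{equation}
This holds, for instance, if $|\na K(x)|\le CA(|x|)/|x|$. Entropy--Fisher
solutions are unique for all $K\in\mathcal K_A$ if, and for $d\ge3$ only if,
$A$ satisfies the Osgood condition
\begin{equation}\label{1.osg}
  \int_0^1\frac{\dd s}{sA(s)}=\infty.
\end{equation}
Thus, a factor $\log(1/|x|)\log\log(1/|x|)$ is allowed, while
$\log(1/|x|)(\log\log(1/|x|))^{1+\delta}$ is not. We also show that
uniqueness fails for the Coulomb kernel in three dimensions.

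Let us explain the key ideas. A mass $M(r)$ concentrated at the scale $r$
interacts with strength $A(r)M(r)$ relative to the diffusion. Finite entropy
corresponds to $\int_0^1M(r)\dd r/r<\infty$. Under \eqref{1.osg}, the
interaction is therefore weak on long ranges of scales. To make this
quantitative for weak solutions, we derive entropy inequalities on level
sets, using a commutator estimate in the manner of Constantin, E, and Titi
\cite{CET94}. We conclude by an argument of Yudovich type \cite{Yud95} in the
mixed Lebesgue norms of Fabes, Jones, and Rivi\`ere \cite{FJR72}. If
\eqref{1.osg} fails, finite entropy allows for strong interaction at all
scales. We then build an infinite chain of amplifiers, each of which passes
an asymmetry to the next larger one, so that symmetric data produce an
asymmetric solution. The idea of chaining rescaled devices is taken from Tao
\cite{Tao16}. Cascades from infinitely small scales were used by Coiculescu
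and Palasek \cite{CoPa25} to prove nonuniqueness for the Navier--Stokes
equations.

The results are stated in Section~\ref{sec.main}, and auxiliary estimates
are collected in Section~\ref{sec.prep}. Sections~\ref{sec.hell} and
\ref{sec.osg} contain the stability and uniqueness proofs. The two
counterexamples are constructed in Sections~\ref{sec.non} and \ref{sec.pnp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec.main}

The following hypotheses are in force throughout the paper.

\begin{assumption}[Weight]\label{ass.A}\rm
We have $A(s)=\omega(s)\log(e/s)$, where $\omega:(0,1]\to[1,\infty)$ is
nonincreasing and $\omega(s^2)\le C\omega(s)$. We set $A(s)=A(1)$ for $s>1$.
\end{assumption}

\begin{assumption}[Initial data]\rm
The functions $u_{i,0}\ge0$ have positive mass, and
$u_{i,0}\log u_{i,0}\in L^1(\T^d)$.
\end{assumption}

\begin{definition}[Entropy--Fisher weak solution]\label{def.sol}
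An {\em entropy--Fisher weak solution} on $(0,T)$ is a nonnegative,
mass-conserving distributional solution $u$ to the initial-value problem
\eqref{1.eq} such that $\na\sqrt{u_i}\in L^2((0,T)\times\T^d)$ and
$F_i[u]:=\na u_i+u_i\na p_i[u]\in L^1((0,T)\times\T^d)$.
\end{definition}

The entropy is then finite at a.e.\ time by the logarithmic Sobolev
inequality. The definition in \cite{JNS26} also requires that
$F_i[u]\in L^2(0,T;L^1(\T^d))$. Our positive results do not use this
condition, and our counterexamples satisfy it. Hence, all theorems below hold
for both definitions.

\subsection{Weak--weak stability without structural conditions}

\begin{theorem}[Hellinger stability]\label{thm.stab}
Let $d\ge2$ and let $K=K^0+K^1$ be any matrix kernel with
$K^0\in L^\infty(\T^d)$ and $\na K^1\in L^{d,\infty}(\T^d)$. Any two
entropy--Fisher weak solutions $u$, $v$ satisfy, for a.e.\ $t\in(0,T)$,
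\[
  \mathcal H[u|v](t)+\int_0^t\|\na(u-v)\|_{L^1(\T^d)}^2\dd s
  \le C_T\mathcal H[u_0|v_0].
\]
The constant $C_T$ depends only on $d$, $n$, $K$, $T$, and upper bounds for
the masses, the initial entropies, and the time-integrated Fisher
informations of $u$ and $v$.
\end{theorem}

In contrast to \cite{JNS26}, attractive and nonreciprocal interactions are
allowed, and no interaction energy appears on the right-hand side. Bounded
kernels in one dimension are covered by adding a dummy variable.

\subsection{The Osgood threshold}

The next two theorems are our main result.

\begin{theorem}[Uniqueness]\label{thm.uni}
Let $d\ge2$, let \eqref{1.osg} hold, and let $K\in\mathcal K_A$. Then
\eqref{1.eq} has at most one entropy--Fisher weak solution on $(0,T)$.
\end{theorem}

For symmetric, positive semidefinite $K\in\mathcal K_A$, global solutions in
the sense of Definition~\ref{def.sol} exist; see Section~\ref{sec.ker}.

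\begin{theorem}[Nonuniqueness]\label{thm.non}
Let $d\ge3$ and suppose that \eqref{1.osg} fails. There exist a symmetric,
positive semidefinite, zero-mean kernel $K\in\mathcal K_A$ with $n=3$ and
$|\na K(x)|\le CA(|x|)/|x|$, a time $T>0$, and an initial datum such that
\eqref{1.eq} has two entropy--Fisher weak solutions on $(0,T)$. They are
smooth for $t>0$ and differ at arbitrarily small times.
\end{theorem}

\begin{corollary}[Sharp threshold]
For $d\ge3$, the following statements are equivalent:
{\rm(i)} $A$ satisfies \eqref{1.osg};
{\rm(ii)} entropy--Fisher weak solutions are unique for all
$K\in\mathcal K_A$;
{\rm(iii)} they are unique for all symmetric, positive semidefinite
$K\in\mathcal K_A$.
\end{corollary}

The counterexample relies on superharmonic kernels that have no planar
analog. We do not know whether \eqref{1.osg} is necessary for $d=2$.

\subsection{Three-dimensional Poisson--Nernst--Planck systems}

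Let $G$ be the zero-mean Green function of $-\Delta$ on $\T^3$. The
symmetric, positive semidefinite kernel $K_{ij}=z_iz_jG$ gives
\begin{equation}\label{2.pnp}
  \pa_tu_i=\Delta u_i+\diver(z_iu_i\na\phi),\quad
  \phi=G*\sum_{j=1}^nz_ju_j\quad\mbox{in }\T^3.
\end{equation}
We refer to \cite{BFPR} for the existence theory of weak solutions to such
systems. The two-dimensional uniqueness result of \cite{JNS26} does not
extend to \eqref{2.pnp}.

\begin{theorem}[Nonuniqueness for the Coulomb kernel]\label{thm.pnp}
Let $n=3$ and $(z_1,z_2,z_3)=(Z,1,-1)$ with $Z$ sufficiently large. There
exist $T>0$ and initial data $0\le u_{i,0}\le C|x|^{-2}$, smooth outside the
origin, such that \eqref{2.pnp} has two entropy--Fisher weak solutions on
$(0,T)$ that differ at arbitrarily small times. Both are smooth for $t>0$ and
satisfy the free energy inequality
\begin{equation}\label{2.F}
  \mathcal F[u(t)]+\sum_i\int_0^t\int_{\T^3}\frac{|F_i[u]|^2}{u_i}\dx\dd s
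  \le\mathcal F[u_0]<\infty,
\end{equation}
where $\mathcal F[u]=\sum_i\int u_i\log u_i\dx+\mathcal P[u]$.
\end{theorem}

No forcing or doping profile is added to the equations. Dummy variables
give nonuniqueness in every dimension $d\ge3$. The proof needs a large
valence $Z$ and does not decide the case of two species with valences $\pm1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparations}\label{sec.prep}

We identify $\T^d$ with $[-\frac12,\frac12)^d$ and set
$\langle x\rangle=(1+|x|^2)^{1/2}$. We write $\|\cdot\|_p$ for the norm of
$L^p$ and $\|\cdot\|_{(\alpha)}$ for the norm of $L^{d/(d-\alpha)}$. Let
$\rho_\eta$ be the periodization of the probability density
$c\eta^{-d}e^{-\langle x/\eta\rangle}$, and let $f^\eta=\rho_\eta*f$. If
$f\ge0$ has positive mass, then $f^\eta>0$,
\begin{equation}\label{3.moll}
  |\na f^\eta|\le f^\eta/\eta,\quad\mbox{and}\quad
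  \|\na\sqrt{f^\eta}\|_2\le\|\na\sqrt f\|_2.
\end{equation}
For a weak solution $u$, the function $u^\eta$ is smooth in space and
absolutely continuous in time, so that the chain rule applies to it.

\subsection{Bounds from the Fisher information}

\begin{lemma}\label{lem.fish}
Let $f\ge0$ and $J\ge e+\|\na\sqrt f\|_2^2$. With constants depending on
$\|f\|_1$,
\begin{align*}
  \|f\|_{(\alpha)}&\le CJ^{\alpha/2}&&\mbox{for }0\le\alpha<2,\\
  \|\na f\|_{(\alpha)}&\le CJ^{(1+\alpha)/2}&&\mbox{for }0\le\alpha<1,\\
  \|f(\cdot+h)-f\|_{(\alpha)}&\le CJ^{\alpha/2}\min\{1,|h|J^{1/2}\}
  &&\mbox{for }0\le\alpha<1.
\end{align*}
\end{lemma}

\begin{proof}
The first bound is the Gagliardo--Nirenberg inequality for $\sqrt f$.
H\"older's inequality gives
$\|\na f\|_{(\alpha)}\le2\|f\|_{(2\alpha)}^{1/2}J^{1/2}$ and hence the second
one. The third one follows from the first two.
\end{proof}

\subsection{Kernel estimates}\label{sec.ker}

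We use Young's inequality, its weak-type version, and the O'Neil inequality
\cite{ONe63} combined with $W^{1,1}\hookrightarrow L^{d/(d-1),1}$
\cite{Alv77}:
\begin{align}
  \|f(k*g)\|_1&\le\|k\|_{d/(\alpha+\beta)}\|f\|_{(\alpha)}\|g\|_{(\beta)},
  \label{3.young}\\
  \|k*g\|_{2d}&\le C\|k\|_{L^{d,\infty}}\|g\|_{(1/2)},\quad
  \|k*g\|_\infty\le C\|k\|_{L^{d,\infty}}\|g\|_{W^{1,1}}.\label{3.weak}
\end{align}
Iterating the doubling condition in Assumption~\ref{ass.A}, we find
$\gamma>0$ such that
\begin{equation}\label{3.A}
  A(s)\le C(1+|\log(s/s')|)^\gamma A(s')\quad\mbox{for }s,s'\in(0,1].
\end{equation}
In particular, $A(s)\le C\log^\gamma(e/s)$, and $\na K\in L^q$ for all $q<d$
if $K\in\mathcal K_A$.

\begin{lemma}[Logarithmic loss]\label{lem.ker}
Let $K\in\mathcal K_A$, $k=\na K_{ij}$, $J\ge e$, and $a=A(1/J)$. Then
\begin{align}
  \|f(k*g)\|_1+\|g(k*f)\|_1
  &\le C\big(a\|f\|_{(1/2)}+J^{-1}\|f\|_{(3/4)}\big)\|g\|_{(1/2)},
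  \label{3.bil}\\
  \|k*f\|_\infty&\le C\big(a\|f\|_{W^{1,1}}+J^{-1}\|f\|_{(3/2)}\big).
  \label{3.sup}
\end{align}
\end{lemma}

\begin{proof}
Let $s=J^{-8d}$ and split $k=k_1+k_2$ with $k_2=k1_{\{|k|>k^*(s)\}}$. By
\eqref{1.K}, the doubling condition, and \eqref{3.A}, we have
$\|k_1\|_{L^{d,\infty}}\le CA(s)\le Ca$ and
$\|k_2\|_{2d/3}\le\|k_2\|_{4d/5}\le Cs^{1/(8d)}=C/J$. We apply \eqref{3.weak}
to $k_1$ and \eqref{3.young} to $k_2$.
\end{proof}

If $K\in\mathcal K_A$ is symmetric and positive semidefinite, the solutions
with regularized kernels from \cite[Sec.~4]{JNS26} have bounded
time-integrated Fisher information. They are thus bounded in
$L^2(0,T;W^{1,1})$, and \eqref{3.young} with $\alpha=\beta=3/4$ bounds their
fluxes in $L^1$. By the Aubin--Lions lemma, a subsequence converges in
$L^2(0,T;L^{d/(d-3/4)})$. The same case of \eqref{3.young} identifies the
limit as an entropy--Fisher weak solution.

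\subsection{Symmetry breaking and particles}

Both counterexamples rest on the following criterion.

\begin{lemma}[Symmetry breaking]\label{lem.break}
Let $K\in W^{1,1}$ be symmetric and positive semidefinite, and let $\cR$ be a
diagonal orthogonal matrix with $K\circ\cR=K$. Let $u^m$ be smooth
nonnegative solutions on $[0,T]$ such that
\begin{enumerate}[\rm(i)]
\item $u^m(0)\to u_0$ in $L^1$, $u_0\circ\cR=u_0$, and $\mathcal F[u^m(0)]$ is
bounded;
\item $\|\na p_i[u^m(t)]\|_\infty\le Ct^{-3/4}$ uniformly in $m$;
\item $\liminf_{m\to\infty}\|u^m(t)-u^m(t)\circ\cR\|_1>0$ for arbitrarily
small $t>0$.
\end{enumerate}
Then there is an entropy--Fisher weak solution $u$ with datum $u_0$, smooth
for $t>0$ and with $F_i[u]\in L^2(0,T;L^1)$, which differs from the solution
$u\circ\cR$ at arbitrarily small times. If
$\mathcal F[u^m(0)]\to\mathcal F[u_0]$, both solutions satisfy \eqref{2.F}.
\end{lemma}

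\begin{proof}
By (ii), mass conservation, and parabolic regularity, $u^m$ is bounded in a
H\"older space on $[t_0,T]\times\T^d$ for every $t_0>0$. Since
$\na K\in L^1$, the drift is as regular as $u^m$, and all derivatives are
bounded by a bootstrap argument. Hence, a subsequence converges smoothly for
$t>0$ to some $u$. By (ii), the interval $(0,t_0)$ contributes
$O(t_0^{1/4})$ to the weak formulation, so $u$ has the initial datum $u_0$.
The entropy identity bounds $\na(u_i^m)^{1/2}$ in $L^2((0,T)\times\T^d)$, and
$u^m$ satisfies \eqref{2.F}. These bounds pass to the limit by Fatou's lemma,
and $\|F_i\|_1^2\le\|u_i\|_1\int|F_i|^2/u_i\,\dx$. Finally, $u\circ\cR$
solves the same problem, and (iii) separates it from $u$.
\end{proof}

For a smooth field $v$, the solution to
$\pa_tf=\nu\Delta f-\diver(fv)$ is the expected push-forward of $f(0)$ under
the flow of $\dd X_t=v(t,X_t)\dd t+\sqrt{2\nu}\,\dd W_t$, where $W$ is a
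Brownian motion. We call the trajectories {\em particles} and write
\[
  \xi_t=X_t-\sqrt{2\nu}\,W_t,\quad\mbox{so that}\quad\dot\xi_t=v(t,X_t).
\]
For every fixed path of $W$, the map $X_0\mapsto X_t$ is a diffeomorphism
with Jacobian determinant $\exp\int_0^t\diver v(s,X_s)\dd s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability in the Hellinger distance}\label{sec.hell}

In this and the next section, $u$ and $v$ are entropy--Fisher weak
solutions, $w=u-v$, and
\[
  J(t)=e+\sum_{i=1}^n\big(\|\na\sqrt{u_i(t)}\|_2^2
  +\|\na\sqrt{v_i(t)}\|_2^2\big)\in L^1(0,T).
\]
With $\sigma=u+v$, we use Le Cam's functional
$\mathcal Q=\sum_i\int w_i^2/\sigma_i\,\dx$. It satisfies
$\mathcal H\le\mathcal Q\le2\mathcal H$ and $\|w\|_1^2\le C\mathcal Q$. Its
advantage is that its dissipation controls $\na w$.

\subsection{Evolution of the distance}

Let $K$ be as in Theorem~\ref{thm.stab}. By \eqref{3.weak} and
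$\|K^0*\na f\|_\infty\le\|K^0\|_\infty\|\na f\|_1$, the drifts of $u$ and $v$
are bounded by $CJ^{1/2}$.

\begin{lemma}\label{lem.Q}
The entropies of $u(t)$ and $v(t)$ are bounded, and for a.e.\ $t$,
\[
  \mathcal Q(t)+c\int_0^t\|\na w\|_1^2\dd s
  \le\mathcal Q(0)+C\int_0^tJ\mathcal Q\,\dd s
  +\sum_{i=1}^n\int_0^t\int_{\T^d}\sigma_i|\na p_i[w]|^2\dx\dd s.
\]
\end{lemma}

\begin{proof}
We omit the index $i$. We have
$\pa_tu^\eta=\Delta u^\eta+\diver(u^\eta b_\eta)$, where
$b_\eta=(u\na p[u])^\eta/u^\eta$ is bounded by $CJ^{1/2}$. Testing with
$\log u^\eta$ gives $\frac{\dd}{\dd t}\int u^\eta\log u^\eta\dx\le CJ$ and
hence the entropy bound. Define $\widetilde b_\eta$ in the same way for $v$,
and let $\theta=w^\eta/\sigma^\eta$. The partial derivatives of
$(u-v)^2/(u+v)$ at $(u^\eta,v^\eta)$ are $\pm2\theta-\theta^2$, and
$(1-\theta)\na u^\eta-(1+\theta)\na v^\eta=\sigma^\eta\na\theta$. Therefore,
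\begin{align*}
  \frac{\dd}{\dd t}\int\frac{(w^\eta)^2}{\sigma^\eta}\dx
  +2\int\sigma^\eta|\na\theta|^2\dx
  &=-\int\sigma^\eta(1-\theta^2)\na\theta\cdot(b_\eta-\widetilde b_\eta)\dx\\
  &\le\int\sigma^\eta|\na\theta|^2\dx
  +\int\frac{u^\eta v^\eta}{\sigma^\eta}|b_\eta-\widetilde b_\eta|^2\dx.
\end{align*}
From $\na w^\eta=\sigma^\eta\na\theta+\theta\na\sigma^\eta$, the
Cauchy--Schwarz inequality, and convexity, we infer that
$\|\na w^\eta\|_1^2\le C\int\sigma^\eta|\na\theta|^2\dx+CJ\mathcal Q$. We
insert this bound, integrate in time, and let $\eta\to0$. Along a
subsequence, the last integrand above converges a.e.\ to
$(uv/\sigma)|\na p[w]|^2$, understood as zero where $uv=0$. It is bounded by
$CJ\sigma^\eta$, which converges in $L^1((0,T)\times\T^d)$. Dominated
convergence and $uv/\sigma\le\sigma$ give the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm.stab}}

By Lemma~\ref{lem.Q} and Gronwall's lemma, it suffices to show that for every
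$\delta>0$,
\begin{equation}\label{4.goal}
  \int_{\T^d}\sigma_i|\na K_{ij}*w_j|^2\dx
  \le\delta\|\na w\|_1^2+C_\delta J\|w\|_1^2.
\end{equation}
For $K^1$, this follows from \eqref{3.weak}, Lemma~\ref{lem.fish}, and
interpolation:
\[
  \int_{\T^d}\sigma_i|\na K^1_{ij}*w_j|^2\dx
  \le C\|\sigma_i\|_{(1)}\|w\|_{(1/2)}^2
  \le CJ^{1/2}\|w\|_1\|w\|_{W^{1,1}}.
\]
Next, write $K^0_{ij}=(K^0_{ij})^\eta+r$. The smooth part contributes at most
$C_\eta\|w\|_1^2$, and
\[
  \int_{\T^d}\sigma_i|r*\na w_j|^2\dx
  \le\big(N\|r\|_2^2+4\|K^0\|_\infty^2\|(\sigma_i-N)_+\|_1\big)\|\na w\|_1^2.
\]
The entropy bound gives $\|(\sigma_i-N)_+\|_1\le C/\log N$. Choosing first
$N$ large and then $\eta$ small proves \eqref{4.goal}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness under the Osgood condition}\label{sec.osg}

Let the assumptions of Theorem~\ref{thm.uni} hold and let $u_0=v_0$. The
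constants in this section may depend on $u$ and $v$. We set $a(t)=A(1/J(t))$
and
\[
  M(N)=\operatorname*{ess\,sup}_{0<t<T}\sum_{i=1}^n
  \bigg(\int_{\{u_i>N\}}u_i\dx+\int_{\{v_i>N\}}v_i\dx\bigg).
\]
Since $\|(u_i-N)_+\|_{W^{1,1}}\le C(M(N)J)^{1/2}$, the splitting
$u_i=\min\{u_i,N\}+(u_i-N)_+$, inequality \eqref{3.sup}, and interpolation
yield for $N\ge1$,
\begin{equation}\label{5.M}
  \|\na p_i[u]\|_\infty\le C\big(N+a(M(N)J)^{1/2}\big),\quad
  \|u_i\|_{(1/2)}^4\le C\big(N^4+M(N)^3J\big),
\end{equation}
and similarly for $v$. With $Q=4d$, we define for $l\ge0$
\begin{gather*}
  N_l=\exp(Q^l),\quad M_l=M(N_l),\quad\omega_l=\omega(1/N_l),\quad
  a_l=A(1/N_l)=(1+Q^l)\omega_l,\\
  I_l=\{t:N_l\le J(t)<N_{l+1}\},\quad f_l=\int_{I_l}J\,\dd t.
\end{gather*}
Then $\omega_l\le\omega_{l+1}\le C\omega_l$, $a\le Ca_l$ on $I_l$, and
$\sum_lf_l<\infty$. Condition \eqref{1.osg} implies that
$\sum_l1/\omega_l=\infty$.

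\subsection{Entropy estimates on level sets}

\begin{lemma}[Mass above high levels]\label{lem.level}
There is a summable sequence $h_l\ge0$ such that
\[
  Q^lM_{l+1}\le h_l+Ca_l(f_{l-1}+f_l)M_{l-2}\quad\mbox{for }l\ge2.
\]
\end{lemma}

\begin{proof}
Let $f$ be a component of $u$ or $v$, and let $b$ be the corresponding field
$\na p_i[u]$ or $\na p_i[v]$. Then
$\pa_tf^\eta=\Delta f^\eta+\diver(f^\eta b^\eta+R_\eta)$, where
\[
  R_\eta(x)=\frac12\iint\rho_\eta(h)\rho_\eta(h')
  \big(f(x-h)-f(x-h')\big)\big(b(x-h)-b(x-h')\big)\dd h\dd h'.
\]
Inequality \eqref{3.bil} and Lemma~\ref{lem.fish} give
$\|R_\eta\|_1\le CaJ^{1/2}\min\{1,\eta^2J\}$. By \eqref{3.A} and the
substitution $z=\eta J^{1/2}$,
\[
  \int_0^1\frac{\|R_\eta\|_1}{\eta}\,\frac{\dd\eta}{\eta A(\eta^2)}
  \le CJ\int_0^\infty\min\{z,z^{-1}\}(1+|\log z|)^\gamma\frac{\dd z}{z}
  \le CJ.
\]
We integrate in time. By \eqref{1.osg}, the measure
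$\dd\eta/(\eta A(\eta^2))$ has infinite mass near zero. Consequently,
\begin{equation}\label{5.comm}
  \liminf_{\eta\to0}\frac1\eta\int_0^T\|R_\eta\|_1\dd t=0.
\end{equation}

Let $N=N_l$ and define $\Phi_l$ by $\Phi_l(0)=\Phi_l'(0)=0$ and
$\Phi_l''(s)=s^{-1}1_{[N,N^2]}(s)$. We test the equation for $f^\eta$ with
$\Phi_l'(f^\eta)$, drop the dissipation, and use \eqref{3.moll}:
\[
  \frac{\dd}{\dd t}\int\Phi_l(f^\eta)\dx\le\Psi+\frac{\|R_\eta\|_1}{\eta},
  \quad\Psi:=\int_{\{N\le f^\eta\le N^2\}}|\na f^\eta||b^\eta|\dx.
\]
Set $\mu=\|(f-N/2)_+\|_1$. Jensen's inequality gives
$\int_{\{f^\eta\ge N\}}f^\eta\dx\le2\mu$, and thus
\[
  \Psi\le CJ^{1/2}\min\big\{N\|b\|_2,\ \mu^{1/2}\|b\|_\infty\big\}.
\]
We distinguish three sets of times.
\begin{itemize}
\item Let $J\ge N_{l+1}\ge N^8$. By \eqref{3.young},
$\|b\|_2\le\|b\|_d\le C\|\na K\|_{2d/3}J^{1/4}$. Hence,
$\Psi\le CNJ^{3/4}\le CJ/N$.
\item Let $J<N_{l-1}=N^{1/Q}$. Then
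$\mu\le\|f\|_{(1)}|\{f>N/2\}|^{1/d}\le CJ^{1/2}N^{-1/d}$ and
$\|b\|_\infty\le CJ$. Hence, $\Psi\le CJ^{7/4}N^{-1/(2d)}\le CJ/N_{l-1}$.
\item On $I_{l-1}\cup I_l$, we use $\mu\le M_{l-2}$ and \eqref{5.M} at the
level $N_{l-2}$. Hence, $\Psi\le CJ/N_{l-2}+Ca_lM_{l-2}J$.
\end{itemize}
We integrate in time and let $\eta\to0$ along a sequence realizing
\eqref{5.comm}. For a.e.\ $t$, this gives
\[
  \int\Phi_l(f(t))\dx\le\int\Phi_l(f(0))\dx+\frac{C}{N_{l-2}}
  +Ca_l(f_{l-1}+f_l)M_{l-2}.
\]
We have $\Phi_l(s)\ge Q^l(s-N^2)_+\ge Q^ls/2$ for $s>N_{l+1}$. Moreover,
$\sum_l\Phi_l(s)\le s\log_+s$, since the intervals $[N_l,N_l^2]$ are
disjoint. The initial entropy is finite, and the lemma follows.
\end{proof}

\subsection{Selection of good scales}

Set $g=1+a\sum_i(\|u_i\|_{(1/2)}+\|v_i\|_{(1/2)})$.

\begin{lemma}\label{lem.good}
It holds that
$\displaystyle\liminf_{\Lambda\to\infty}\frac1{\log\Lambda}
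\int_{\{J<\Lambda\}}g^4\dd t=0$.
\end{lemma}

\begin{proof}
Let $y_l=a_lM_l$ and $\eps_l=C\omega_l(h_l+f_{l-1}+f_l)$ for $l\ge2$, with a
large constant $C$. Set $\eps_l=0$ for $l<2$. Then
$\sum_l\eps_l/\omega_l<\infty$, and Lemma~\ref{lem.level} gives
\begin{equation}\label{5.rec}
  y_{l+1}\le\eps_l(1+y_{l-2})\quad\mbox{for }l\ge2.
\end{equation}
Fix $0<\delta\le1/6$. The sums $\sum_{l=2}^m(\delta-\eps_l)$ are unbounded
from above. Otherwise, as $1/\omega_l$ is nonincreasing, summation by parts
would bound $\sum_{l=2}^m(\delta-\eps_l)/\omega_l$ from above, contradicting
$\sum_l1/\omega_l=\infty$. At each of the infinitely many indices $m$ where
these sums attain a new positive maximum, we have
\begin{equation}\label{5.sun}
  \sum_{m-j<l\le m}\eps_l\le\delta j\quad\mbox{for all }j\ge1.
\end{equation}
An iteration of \eqref{5.rec} shows that
$y_l\le C+C\sum_{r\ge1}\eps_{l-1}\eps_{l-4}\cdots\eps_{l+2-3r}$. For
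$l=m-j$, the arithmetic--geometric mean inequality and \eqref{5.sun} bound
the product with $r$ factors by
$(\delta(j+3r)/r)^r\le(3\delta)^re^{j/3}$. Thus, $y_{m-j}\le Ce^{j/3}$, where
$C$ is independent of $\delta$ and $m$.

For $l\ge2$, we apply \eqref{5.M} on $I_l$ at the level $N_{l-1}$. Since
$a_l^4N_{l-1}^4\le CN_l\le CJ$, this gives
$\int_{I_l}g^4\dd t\le Cf_l+CQ^l\eps_ly_{l-1}^3$. Summing over $l\le m$, we
arrive at
\[
  \int_{\{J<N_{m+1}\}}g^4\dd t
  \le C+CQ^m\sum_{j\ge0}Q^{-j}\delta(j+1)e^j\le C+C\delta\log N_{m+1}.
\]
As $\delta$ is arbitrary, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm.uni}}

The function $z=\|w\|_{(1/2)}\le CJ^{1/4}$ belongs to $L^2(0,T)$. By
\eqref{3.bil}, $\|w_i\na p_i[u]+v_i\na p_i[w]\|_1\le Cgz$. Duhamel's formula
and $\|\na e^{t\Delta}f\|_{(1/2)}\le Ct^{-3/4}\|f\|_1$ give
\[
  z(t)\le C\int_0^t(t-s)^{-3/4}g(s)z(s)\dd s.
\]
Let $g_\Lambda=g1_{\{J<\Lambda\}}$. Since $gz\le CJ^{5/8}$, we have
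$\|(g-g_\Lambda)z\|_{L^{4/3}(0,T)}\le C\Lambda^{-1/8}$. The
Hardy--Littlewood--Sobolev inequality in time yields
\[
  \|z\|_{L^2(0,t)}\le C_1\|g_\Lambda z\|_{L^{4/3}(0,t)}+C_1\Lambda^{-1/8}
  \quad\mbox{for }t\le T.
\]
We divide $(0,T)$ into at most $1+C\int_0^Tg_\Lambda^4\dd t$ intervals
$(t_{j-1},t_j)$, on each of which $C_1\|g_\Lambda\|_{L^4}\le1/2$. By
H\"older's inequality, the numbers $Z_j=\|z\|_{L^2(0,t_j)}$ satisfy
$Z_j\le\sum_{i<j}Z_i+2C_1\Lambda^{-1/8}$, so $Z_j\le2^jC_1\Lambda^{-1/8}$.
Therefore,
\[
  \|z\|_{L^2(0,T)}\le C\Lambda^{-1/8}
  \exp\bigg(C\int_{\{J<\Lambda\}}g^4\dd t\bigg).
\]
By Lemma~\ref{lem.good}, the right-hand side tends to zero along a sequence
$\Lambda\to\infty$. Hence, $u=v$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonuniqueness beyond the Osgood condition}\label{sec.non}

We prove Theorem~\ref{thm.non}, numbering the species by $0,1,2$. The heavy
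species $0$ stays near the origin and repels species $1$ and $2$ at
alternating scales. The species that was expelled last pushes the other one
off the origin and thereby selects the direction of its flight.

\subsection{Kernel and approximate solutions}

Let $\eps>0$ be small, depending only on $d$, and set
\[
  \lambda=\eps^{60},\quad R=\eps^{20},\quad\nu=\eps^{48},\quad
  \beta=\eps^{200},\quad\tau=\log(1/\eps).
\]
Since \eqref{1.osg} fails, the decreasing sequence $1/A(\lambda^j)$ is
summable. Its averages $M_k=\frac2{k(k+1)}\sum_{j=1}^kj/A(\lambda^j)$ satisfy
\begin{equation}\label{6.M}
  M_k\ge\frac1{A(\lambda^k)},\quad\sum_{k\ge1}M_k<\infty,\quad
  1\le\frac{M_j}{M_k}\le\frac{k^2}{j^2}\le(1+k-j)^2\quad\mbox{for }j\le k.
\end{equation}
In particular, $\mu_j:=M_j-M_{j+1}\le2M_j/j$.

The function $\psi(x)=\langle x\rangle^{-1}$ is superharmonic on $\R^d$,
since $d\ge3$, and positive definite, since it is a mixture of Gaussians. The
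field $g(x)=-\na\psi(x)=x\langle x\rangle^{-3}$ satisfies
$|g(x)|\le\min\{1,|x|,|x|^{-2}\}$. We call species $1$ {\em active} at stage
$k$ if $k$ is odd, and species $2$ if $k$ is even. Accordingly, let
$\zeta_k=(\beta,1,0)$ or $\zeta_k=(\beta,0,1)$. With $\zeta=(0,1,1)$, define
\begin{equation}\label{6.K}
  \widetilde K(x)=\sum_{k\ge1}\frac1{\nu M_k}\bigg(
  \beta\,\zeta_k\otimes\zeta_k\,\psi\Big(\frac x{\lambda^k}\Big)
  +\eps^2R^2\,\zeta\otimes\zeta\,\psi\Big(\frac x{R\lambda^k}\Big)\bigg),
  \quad x\in\R^d.
\end{equation}
Let $K$ be the zero-mean periodic kernel whose Fourier coefficients agree
with the Fourier transform of $\widetilde K$ on $\mathbb Z^d\setminus\{0\}$.
It is even, symmetric, and positive semidefinite. We have
$|\pa^\alpha\widetilde K|\le C_\alpha|x|^{-1-|\alpha|}$. Thus, if $\chi$ is a
cutoff in the unit cell that equals one near the origin, the Fourier
transform of $(1-\chi)\widetilde K$ decays rapidly, and $K-\chi\widetilde K$
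is smooth. It follows that $\Delta K_{ij}\le C$. By \eqref{6.M}, we also have
$|\na K(x)|\le C/(M_k|x|)\le CA(|x|)/|x|$ for
$\lambda^{k+1}<|x|\le\lambda^k$. Hence, $K\in\mathcal K_A$.

Let $\varphi_j=\lambda^{-jd}\varphi(\cdot/\lambda^j)$, where $\varphi$ is a
smooth even probability density supported in the unit ball. We set
\[
  u_0=(\beta^{-2}f,f,f),\quad f=\sum_{j\ge1}\mu_j\varphi_j.
\]
To define $u^m(0)$, we replace the tail $\sum_{j>m}\mu_j\varphi_j$ by
$M_{m+1}\varphi_{m+1}$. For the species that is active at stage $m$, we also
translate this last piece by $2\eps^{22}\lambda^m\mathbf e_1$.

Clearly, $u^m(0)\to u_0$ in $L^1$. By convexity, the entropies are bounded by
$C+C\sum_jj\mu_j=C+C\sum_kM_k$. Since
$\|\psi(\cdot/\lambda^k)*\varphi_j\|_\infty\le C\min\{1,\lambda^{k-j}\}$, the
$k$th term of \eqref{6.K} contributes at most
$CM_k^{-1}(M_k^2+\sum_{j<k}M_j^2\lambda^{k-j})\le CM_k$ to the interaction
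energy. Thus, condition (i) of Lemma~\ref{lem.break} holds with $\cR x=-x$.

We have $\Delta p_i[u^m]\le C_0$ with $C_0$ independent of $m$. By the
maximum principle, the smooth solution $u^m$ is global. Let
$T=\min\{1,1/C_0\}$. Every nonnegative solution $h$ to
$\pa_th=\Delta h+\diver(h\na p_i[u^m])$ satisfies, for $q>1$,
\[
  \frac{\dd}{\dd t}\|h\|_q^q+\frac{4(q-1)}q\|\na h^{q/2}\|_2^2
  \le(q-1)C_0\|h\|_q^q.
\]
Nash's argument \cite{Nas58} gives $\|h(t)\|_\infty\le Ct^{-d/2}\|h(0)\|_1$
for $t\le T$. Consequently,
\begin{equation}\label{6.nash}
  \|h(t)\|_q\le C\|h(0)\|_q,\quad
  \big\||x|^{-3/2}*h(t)\big\|_\infty\le Ct^{-3/4}\|h(0)\|_1,
\end{equation}
where $1\le q\le\infty$ and $C$ depends only on $d$. Since
$|\na K|\le C|x|^{-3/2}$, condition (ii) follows. In the rest of this
section, the constants depend only on $d$ unless indicated otherwise.

\subsection{The velocity at a given stage}

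Let $k_0\le k\le m$ with $k_0$ large. We measure lengths in units of
$\lambda^k$, times in units of $\nu\lambda^{2k}$, and masses in units of
$M_k$ (of $\beta^{-2}M_k$ for species $0$). We consider times
$t\le\tau\lambda^{-2}$. The diffusion coefficient becomes $\nu$. Through the
term with index $k+l$ in \eqref{6.K}, species $j$ induces on species $i$ a
velocity equal to the convolution of its density with
\begin{equation}\label{6.term}
  \frac{M_k}{M_{k+l}}\lambda^{-l}\bigg(c_{ij}\,g\Big(\frac x{\lambda^l}\Big)
  +\eps^{22}1_{\{i,j\ge1\}}\,g\Big(\frac x{R\lambda^l}\Big)\bigg).
\end{equation}
Here, $c_{ij}=1$ if $j=0$ and $i$ is active at stage $k+l$, and
$0\le c_{ij}\le\beta$ otherwise.

The {\em core} of a species consists of the particles that start from the
pieces $\varphi_j$ with $j>k$. Its mass is $M_{k+1}/M_k\to1$ as $k\to\infty$.
By \eqref{6.M} and \eqref{6.nash}, for every $q>1$, the $L^q$ norm of the
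remaining part is at most
\[
  C\sum_{j\le k}\frac{\mu_j}{M_k}\lambda^{(k-j)d(1-1/q)}
  \le\frac Ck\sum_{j\le k}(1+k-j)^3\lambda^{(k-j)d(1-1/q)}\le\frac{C_q}k.
\]
The sum of \eqref{6.term} over $l$ is bounded by
$C_\eps(|x|^{-3/2}+|x|^{-1/2})$. Hence, the velocity induced by the remaining
parts tends to zero uniformly as $k\to\infty$. So does the velocity due to
$K-\widetilde K$. We choose $k_0$ such that ignoring these velocities and
normalizing the cores to unit mass causes errors of at most $\beta$.

For the cores, \eqref{6.nash} bounds the convolution with $|x|^{-3/2}$ by
$C(\nu t)^{-3/4}=C\eps^{-36}t^{-3/4}$. We use $|g(x)|\le|x|^{-3/2}$ for
$l\ge0$ and $|g|\le1$ for $l<0$. Up to constants, this gives the following
bounds for the velocities induced on the active species:
\[
\begin{array}{l|ccc}
  & l>0 & l=0 & l<0\\ \hline
  \mbox{terms with }c_{ij}=1\ (l\mbox{ even}) & \eps^{24}t^{-3/4} &
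  \mbox{main term} & \eps^{120}\\
  \mbox{terms with the factor }\eps^{22} & \eps^{46}t^{-3/4} &
  \min\{\eps^{22},\eps^{16}t^{-3/4}\} & \eps^{82}
\end{array}
\]
The terms with $c_{ij}\le\beta$, and in particular the whole velocity of
species $0$, are bounded by $C\beta(\eps^{-36}t^{-3/4}+1)$.

Let $Y_t$, $X_t$, and $X_t'$ be random particles from the cores of species
$0$, the active species, and the third species, respectively. We have shown
that the velocity of the active species is
\begin{equation}\label{6.v}
  v(t,x)=\E g(x-Y_t)+\eps^{22}\,\E\bigg(g\Big(\frac{x-X_t}R\Big)
  +g\Big(\frac{x-X_t'}R\Big)\bigg)+O\big(\eps^{24}t^{-3/4}+\eps^{82}\big).
\end{equation}
A particle is called {\em good} if
$|\sqrt{2\nu}W_t|\le\eps^{23}(1+t)^{1/2}$ for all $t\le\tau\lambda^{-2}$.
Gaussian bounds on dyadic time intervals show that this fails with
probability at most $C\tau e^{-c/\eps^2}\le\beta$. Good particles of the core
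of species $0$ satisfy $|Y_t|\le2\eps^{23}(1+t)^{1/2}$.

\subsection{Propagation of the asymmetry}

\begin{proposition}\label{prop.cone}
For $k_0\le k\le m$, there is a unit vector $\mathbf e$, depending on $k$ and
$m$, such that all good particles of the active core satisfy
\begin{equation}\label{6.cone}
  X_t\cdot\mathbf e\ge|X_t|/2,\quad t^{1/3}\le|X_t|\le2t^{1/3}
  \quad\mbox{for }\eps\lambda^{-2}\le t\le\tau\lambda^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
We argue by downward induction on $k$ and consider
$\xi_t=X_t-\sqrt{2\nu}W_t$ for a good particle.

{\em Step 1: Choice of the direction.} We have
$\xi_0=2\eps^{22}1_{\{k=m\}}\mathbf e_1+O(\lambda)$. For $t\le\tau$,
\eqref{6.v} gives $|\dot\xi|\le|\xi|+C\eps^{22}(1+t^{-3/4})$, and thus
$|\xi_t|\le C\eps^{22}e^t\le C\eps R$. This holds for all good particles of
the active core. Inserting this bound and $g(x)=x+O(|x|^3)$ into \eqref{6.v},
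we obtain
\[
  \dot\xi=\xi-\eps^{22}\,\E g(X_t'/R)
  +O\big(\eps^{23}((1+t)^{1/2}+t^{-3/4})\big).
\]
Therefore, $\xi_\tau=\eps^{21}(V+O(\eps))$ with the deterministic vector
\[
  V=2\cdot1_{\{k=m\}}\mathbf e_1-\int_0^\tau e^{-t}\,\E g(X_t'/R)\dd t,
  \quad|V|\le3.
\]
If $k=m$, then $|V|\ge1$. If $k<m$, then $X'$ belongs to the species that is
active at stage $k+1$. With probability at least $1-\eps$, it is a good
particle of the core of that stage. We rescale the induction hypothesis, with
unit vector $\mathbf e'$, and use $\lambda^{1/3}=R$. On this event,
$X_t'\cdot\mathbf e'\ge|X_t'|/2$ and $t^{1/3}\le|X_t'|/R\le2t^{1/3}$ for
$\eps\le t\le\tau$. Hence, $-V\cdot\mathbf e'\ge c-C\eps$. In both cases,
$|V|\ge c>0$. We set $\mathbf e=V/|V|$.

{\em Step 2: Flight.} We claim that
\begin{equation}\label{6.boot}
  |\dot\xi-g(\xi)|\le\sqrt\eps\,|g(\xi)|
  \quad\mbox{for }\tau\le t\le\tau\lambda^{-2}.
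\end{equation}
As long as \eqref{6.boot} holds, $r=|\xi|$ increases, $r\ge c\eps^{21}$, and
\begin{equation}\label{6.r}
  (1+O(\sqrt\eps))(t-\tau)
  =\int_{r(\tau)}^{r(t)}\frac{\langle s\rangle^3}s\dd s
  =\frac{r^3}3+O(r+\tau).
\end{equation}
Thus, $cr^3\le t\le C\tau\langle r\rangle^3$. Since $t\le\tau\eps^{-120}$, we
have $\eps^{23}t^{1/2}\le C\eps^3\tau^{1/2}\langle r\rangle$ and
$\eps^{82}\le\eps^2\tau t^{-2/3}$. Formula \eqref{6.v}, the table above, and
$|\na g|\le C\langle x\rangle^{-3}$ now give
\[
  |\dot\xi-g(\xi)|\le C\eps^{23}t^{1/2}\langle r\rangle^{-3}
  +C\min\{\eps^{22},\eps^2\tau t^{-2/3}\}.
\]
We divide by $|g(\xi)|=r\langle r\rangle^{-3}$. If $r\le1$, then
$t\le C\tau$, and the quotient is at most $C\eps^2\tau^{1/2}+C\eps$. If
$r\ge1$, it is at most $C\eps^3\tau^{1/2}+C\eps^2\tau$. This improves
\eqref{6.boot} and also applies at $t=\tau$, so the claim follows by
continuity.

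By \eqref{6.boot}, $|\frac{\dd}{\dd t}(\xi/r)|\le2\sqrt\eps\,\dot r/r$. Hence,
$\xi/r$ stays within $C\sqrt\eps\,\tau$ of $\mathbf e$. For
$t\ge\eps\lambda^{-2}$, \eqref{6.r} shows that $r^3/t\to3$ uniformly as
$\eps\to0$. Since $|X_t-\xi_t|\le C\eps^3\tau^{1/2}r$ for these times,
\eqref{6.cone} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.non}}

Let $D$ be the region described by \eqref{6.cone} at $t=\lambda^{-2}$. The
active core puts a fraction of at least $1-\beta$ of its mass into $D$. The
mass of the remaining part in $-D$ is at most $C_\eps/k$. Thus, for large $k$
and in the original units, $\|u^m(t_k)-u^m(t_k,-\cdot)\|_1\ge M_k/2$ for all
$m\ge k$, where $t_k=\nu\lambda^{2k-2}$. This is condition (iii) of
Lemma~\ref{lem.break}, and the theorem follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonuniqueness for the Poisson--Nernst--Planck system}\label{sec.pnp}

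The kernel is now prescribed, so the amplifiers have to be built into the
initial data. The species with valences $\pm1$ move slowly and create an
almost static potential. This potential funnels a dilute cloud of the first
species through a fork and into one of two traps. The traps lie next to the
fork of a copy of twice the size, where the trapped charge decides which
branch is taken.

We choose the parameters $\theta$ and $q$ small, $L$ large, $\nu$ small, and
$Z$ large, in this order. The constants $C$ and $c$ may depend on $\theta$
only, and the constants in $O(\theta^2)$ are absolute.

\subsection{Geometry and initial data}

We measure time in units of $\nu$ and set $\varrho=\nu Z^2u_1$,
$n_+=\nu Zu_2$, $n_-=\nu Zu_3$, and $E[f]=-\na G*f$. System \eqref{2.pnp}
becomes
\begin{equation}\label{7.eq}
  \pa_t\varrho=\nu\Delta\varrho-\diver(\varrho E),\quad
  \pa_tn_\pm=\nu\Delta n_\pm\mp Z^{-1}\diver(n_\pm E),\quad
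  E=E[\varrho+n_+-n_-].
\end{equation}
We have $\diver E=\varrho+N$, where $N$ is $n_+-n_-$ minus the total charge.

On $\R^3$, we use the coordinates $s=x_1-L$ and $y=(y_1,y_2)=(x_2,x_3-2L)$,
centered at the fork $x_*=(L,0,2L)$. Fix a smooth function $w$ with $w(s)=-s$
for $s\le-2$, $w(s)=1$ for $s\ge0$, and $-1\le w'\le0$. With $s_*=3L-20$,
define the tube
\[
  \cT=\big\{-4L\le s\le s_*,\ \max\{|y_1|,|y_2|\}\le\theta w(s)\big\}.
\]
Let $\cT^r$ be its open $r$-neighborhood, $\Omega=\cT^5$, and
$\Sigma x=\frac12(x_3,x_2,x_1)$.

The sets $\Sigma^j\Omega$, $j\in\mathbb Z$, are pairwise disjoint. Indeed,
$3L/2\le x_3\le|x|\le5L$ on $\Omega$, which separates $\Omega$ from
$\Sigma^j\Omega$ for $j\ge2$. A point of $\Sigma\Omega$ with $x_3\ge3L/2$
satisfies $|x_1-L|\le3$ and $x_3\le2L-7$, whereas a point of $\Omega$ with
$|x_1-L|\le3$ satisfies $x_3\ge2L-6$. The bounds on $|x|$ also give
\begin{equation}\label{7.dist}
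  \operatorname{dist}(x_*,\Sigma^j\Omega)\ge cL\max\{1,2^{-j}\}
  \quad\mbox{for }j\ne0,1.
\end{equation}
In contrast, $\Sigma$ maps the two traps
$D_\pm=\cT\cap\{s\ge s_*-1,\ \pm y_1\ge\theta/4\}$ to within a distance $C$
of $x_*$.

Let $U\in C_c^\infty(\Omega)$ be even in $x_2$ and given on $\cT^4$ by
\[
  U=\Theta(s-s_*)-\frac{5|y|^2}{8w(s)}+\chi(s)\theta^2\,\Xi(y_1/\theta).
\]
Here, $\Theta$, $\chi$, and $\Xi$ are fixed smooth functions such that
$\Theta'=1$ on $(-\infty,-1]$ and $\Theta'=-1$ on $[0,\infty)$; $\chi=0$ on
$(-\infty,0]$ and $\chi=1$ on $[1,\infty)$; and $\Xi\in C_c^\infty(-1,1)$ is
even with $\Xi(r)=9r^2/8$ for $|r|\le1/2$. Then $|\na U|+|\na^2U|\le C$ on
$\cT^3$, and on $\cT$,
\begin{equation}\label{7.U}
  \pa_sU=\Theta'(s-s_*)+O(\theta^2),\qquad
  \pa_{y_1}U=y_1\quad\mbox{if }s\ge1,\ |y_1|\le\theta/2.
\end{equation}

Choose $H\in C_c^\infty(\Omega)$, even in $x_2$, with $H\ge|\Delta U|$. Let
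$P$ and $P_*$ be smooth densities of mass $q$ such that $P\le CL^{-3}$ is
even in $x_2$ and supported in $\cT\cap\{-3L\le s\le-2L\}$, and $P_*\le1$ is
supported in $D_+$. Fix $k_0$ with $2^{k_0}\ge L^2$. For $m>k_0$, we solve
\eqref{7.eq} with
\begin{gather*}
  \varrho(0)=\sum_{k=k_0}^{m-1}4^kP\circ\Sigma^{-k}+4^mP_*\circ\Sigma^{-m},\\
  n_-(0)=\sum_{k=k_0}^m4^kH\circ\Sigma^{-k},\quad
  n_+(0)=n_-(0)+\Delta U^m,\quad U^m=\sum_{k=k_0}^mU\circ\Sigma^{-k}.
\end{gather*}
These data are bounded by $C_L|x|^{-2}$. As $m\to\infty$, they converge in
$L^{5/4}(\T^3)$ to data that are even in $x_2$. In particular, their
entropies and Coulomb energies converge.

The particles of $\varrho$ that start from the $k$th summand form
{\em stage} $k$. To pass to the {\em units of stage $k$}, we substitute
$(4^{-k}t,\Sigma^kx)$ for $(t,x)$ and multiply the densities by $4^{-k}$.
This leaves \eqref{7.eq} invariant, now on a torus of side length $2^k$. In
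these units, stage $k+j$ has mass $2^{-j}q$, and its own time is $4^jt$. The
kernel of $E[\cdot]$ equals $x/(4\pi|x|^3)+O(L^{-4})$ and is bounded by
$C|x|^{-2}$.

\subsection{The slow species}

\begin{lemma}[Frozen background]\label{lem.frozen}
If $\nu$ is small and $Z$ is large, independently of $m$, the solution is
smooth on $[0,1]$, and $\sqrt t\|E(t)\|_\infty$ is bounded uniformly in $m$.
In the units of each stage,
\begin{equation}\label{7.frozen}
  |E[n_+-n_-]-\na U|+|N-\Delta U|\le L^{-2}\quad\mbox{on }[0,L^4]\times\cT^3.
\end{equation}
\end{lemma}

\begin{proof}
In the units of any stage, $U^m$ is bounded by $\|U\|_\infty$ and equals $U$
on $\Omega$, and the constant in the definition of $N$ is at most $L^{-4}$.
For small $\nu$, \eqref{7.frozen} therefore holds with the bound $L^{-2}/2$
if $n_\pm$ are replaced by the heat flows $e^{\nu t\Delta}n_\pm(0)$. We fix
such a $\nu\le L^{-11}$. Below, $C_1$ denotes constants that may depend on
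$L$ and $\nu$, but not on $m$ or $Z$.

On an existence interval $[0,t_1]\subset[0,1]$, set
$B=\sup\sqrt t\|E(t)\|_\infty$ and $\|n\|_*=\sup(|x|^2+t)|n(t,x)|$. The
function $e^{t\Delta}|x|^{-2}$ is comparable to $(|x|^2+t)^{-1}$. Hence,
Duhamel's formula and $\int_0^t(t-t')^{-1/2}t'^{-1/2}\dd t'=\pi$ give
\begin{equation}\label{7.duh}
  \|e^{\nu t\Delta}n_\pm(0)\|_*\le C_1,\quad
  \|n_\pm-e^{\nu t\Delta}n_\pm(0)\|_*\le C_1Z^{-1}B\|n_\pm\|_*.
\end{equation}
Moreover, $|E[n]|\le C\|n\|_*(|x|^2+t)^{-1/2}$. As long as $C_1B\le Z/2$, we
obtain $\|n_\pm\|_*\le C_1$ and $N\ge-C_1/t$. The maximum principle for
\begin{equation}\label{7.rho}
  \pa_t\varrho=\nu\Delta\varrho-E\cdot\na\varrho-\varrho(\varrho+N)
\end{equation}
then yields $\varrho\le C_1/t$. The initial mass of $\varrho$ in any ball of
radius $r$ is at most $C_1r$, and $|\xi_t-\xi_0|\le2B\sqrt t$. Thus, the mass
in such a ball at time $t$ is at most $C_1\min\{r^3/t,r+B\sqrt t\}$, and
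\[
  |E[\varrho]|\le C_1\int_0^\infty\min\{r^3/t,\ r+B\sqrt t\}\frac{\dd r}{r^3}
  \le C_1(1+B^{1/3})t^{-1/2}.
\]
This shows that $B\le C_1(1+B^{1/3})$. Since $B$ depends continuously on
$t_1$ and vanishes for $t_1=0$, it stays bounded independently of $m$ and $Z$
if $Z$ is large. The densities then remain bounded, and the solution extends
to $[0,1]$. Finally, the norm $\|\cdot\|_*$ is scale invariant and $|x|\ge L$
on $\Omega$. Hence, \eqref{7.frozen} follows from \eqref{7.duh} for large
$Z$.
\end{proof}

\subsection{Confinement}

A particle of a given stage is called {\em good} at time $t$ if, in the units
of this stage, $|\sqrt{2\nu}W|\le L^{-2}$ on $[0,t]$. By Doob's inequality,
this fails with probability at most $tL^{-6}$. The coordinates $(s,y)$ of a
particle always refer to $\xi_t$. We set
$I[f](x)=\int\min\{1,|x-x'|^{-2}\}f(x')\dd x'$.

\begin{lemma}[Confinement]\label{lem.conf}
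In the units of each stage and for $t\le L^4$, the good particles of this
stage satisfy
\begin{equation}\label{7.ode}
  \xi_t\in\cT,\quad\dot\xi=\na U(\xi)+O(\theta^2).
\end{equation}
Moreover, $|E[f]|\le CI[f]^{1/3}$ on $\cT^1$ whenever $0\le f\le\varrho(t)$.
\end{lemma}

\begin{proof}
We use a continuity argument for all of the finitely many stages at once.
Suppose that, up to some time, $|E[\varrho]|\le\theta^2$ holds on $\cT^1$ in
the units of each stage, as long as its own time does not exceed $L^4$. We
prove the assertions up to that time and improve this bound.

By \eqref{7.frozen}, the equation in \eqref{7.ode} holds while $\xi\in\cT$.
On the end faces of $\cT$, the velocity points inward by \eqref{7.U}. On a
lateral face $\pm y_j=\theta w$, we have
\[
  \frac{\dd}{\dd t}(\pm y_j-\theta w)
  \le-\frac54\theta+\theta+O(\theta^2)<0.
\]
This proves \eqref{7.ode}.

We now work in the units of stage $k$. The stages $k+j$ with $j\ge0$ have
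total mass at most $2q$. For $j<0$, the good particles lie in
$\Sigma^j\cT^1$, at a distance of at least $2^{-j}$ from $\cT^3$. The other
particles of such a stage have mass at most $2^jqtL^{-6}\le2^jq$. Therefore,
$I[\varrho]\le Cq$ on $\cT^3$.

Next, we bound $\varrho$ locally, using the absorption term in \eqref{7.rho}
as in the Keller--Osserman estimate. Let $0\le\zeta\le1$ be supported in
$\cT^3$ and equal to one on $\cT^2$, with $|\na\zeta|+|\na^2\zeta|\le C$. Let
$S$ be the maximum of $\zeta^3\varrho$ over space and time. If $S>1$, it is
attained at a positive time. At that point, $\pa_t\varrho\ge0$,
$\na\varrho=S\na\zeta^{-3}$, and $\Delta\varrho\le S\Delta\zeta^{-3}$. Since
$N\ge-C$, equation \eqref{7.rho} gives $S\le C(1+\zeta^2|E|)$. On the ball of
radius $r=c\zeta S^{-1/3}$ around this point, $\varrho\le8S\zeta^{-3}$, and so
\[
  |E|\le C(1+rS\zeta^{-3}+r^{-2})\le CS^{2/3}\zeta^{-2}.
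\]
Thus, $S\le C$, and $\varrho\le C$ on $\cT^2$. For $0\le f\le\varrho(t)$ and
$r\le1$, it follows that $|E[f]|\le C(r+r^{-2}I[f])$ on $\cT^1$. We take
$r=I[f]^{1/3}$. In particular, $|E[\varrho]|\le Cq^{1/3}\le\theta^2/2$ for
small $q$, which closes the argument.
\end{proof}

By \eqref{7.U} and \eqref{7.ode}, good particles satisfy
$0.99\le\dot s\le1.01$ until they reach $s=s_*-1$. They cannot leave the sets
$\{s\ge s_*-1\}$ and $\{s\ge1,\ \pm y_1\ge\theta/4\}$.

\subsection{Switching}

\begin{proposition}\label{prop.switch}
For each stage $k_0\le k\le m$, one of the traps $D_\pm$ contains $\xi_t$ for
all good particles of this stage and all $7L\le t\le L^4$.
\end{proposition}

\begin{proof}
Stage $m$ starts in $D_+$ and stays there. Let $k<m$, and suppose that the
claim holds for stage $k+1$, say with the trap $D_-$. The other case is
symmetric. We work in the units of stage $k$ and set $\ell=\sqrt{\log L}$. A
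good particle of stage $k$ crosses the zone $|s|\le\ell$ at times in
$[1.9L,4L]$, when the own time of stage $k+1$ exceeds $7L$. We split the
field $E[\varrho]$ acting on it in this zone into three parts.

{\em Step 1: The good particles of stage $k$.} We have
$\diver E\ge N\ge\Delta U-L^{-2}$ on $\cT^1$, and
$\Delta U=-5/(2|s|)-5|y|^2/(4|s|^3)$ for $s\le-2$. Along a good trajectory,
as long as $s\le2\ell$, it follows that
\[
  -\int_0^t\diver E(t',X_{t'})\dd t'\le\frac{2.55}{0.99}\log L+C\ell
  \le2.6\log L.
\]
Being good depends only on the Brownian path. The Jacobian formula therefore
shows that the good particles with $s\le2\ell$ have a density of at most
$CL^{-3}L^{2.6}\le L^{-1/3}$. Their mass is at most one, so their field is
$O(L^{-2/9})$. The good particles with $s>2\ell$ contribute $O(\ell^{-2})$.

{\em Step 2: Stray and distant particles.} For $t\le7L$, we call a particle
of stage $k+j$ {\em stray} if $2^j\ge L$ or if it is not good. The stray mass
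is at most
\begin{equation}\label{7.stray}
  2q/L+\sum_{2^j<L}2^jqtL^{-6}\le C/L.
\end{equation}
All other particles of stage $k+j$ lie in $\Sigma^j\cT^1$, since their own
time is at most $7L^3$. By \eqref{7.dist}, the density $f$ of the stray
particles together with all particles with $j\ne0,1$ satisfies $I[f]\le C/L$
in the zone. By Lemma~\ref{lem.conf}, its field is $O(L^{-1/3})$.

{\em Step 3: The good particles of stage $k+1$.} Their density $f$ has a mass
between $q/4$ and $q/2$. It is supported outside of $\Omega$, within a
distance $C$ of $x_*$, and in $\{x_2\le-\theta/10\}$. The second component of
$E[f](X_t)$ is thus at least $\kappa(y_1+\theta/10)-CL^{-2}$, where
\[
  \kappa=\frac1{4\pi}\int\frac{f(x')\dd x'}{|X_t-x'|^3},\qquad
  cq\langle s\rangle^{-3}\le\kappa\le Cq\langle s\rangle^{-3}.
\]

{\em Step 4: Passage through the fork.} The previous steps and
\eqref{7.frozen} show that
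\begin{equation}\label{7.y}
  \dot y_1\ge\pa_{y_1}U(\xi)+\kappa(y_1+\theta/10)-C\ell^{-2}
  \quad\mbox{for }|s|\le\ell.
\end{equation}
For $s\le0$, this reads
$\dot y_1\ge-\gamma y_1+\kappa\theta/10-C\ell^{-2}$, where
$\gamma=5/(4w)-\kappa$ lies between $1.2/w$ and $5/4$ for small $q$. The time
integral of $\gamma$ over $-\ell\le s\le0$ is at least $1.1\log(\ell/2)$.
Furthermore, $y_1\ge-\theta\ell$ at $s=-\ell$, and $\kappa\ge cq$ for
$-1\le s\le0$. Variation of constants gives, at $s=0$ and for large $L$,
\[
  y_1\ge-C\ell^{-0.1}+cq-C\ell^{-1}\ge cq/2.
\]
For $0\le s\le1$ and $y_1\ge0$, \eqref{7.y} yields
$\dot y_1\ge-Cy_1-C\ell^{-2}$, since $U$ is even in $y_1$. Hence,
$y_1\ge c'q$ at $s=1$. Afterwards, \eqref{7.U} and \eqref{7.y} give
$\dot y_1\ge y_1/2$ until $y_1\ge\theta/4$. This takes a time of at most
$C\log(1/q)<\ell/2$. From then on, the particle stays in
$\{y_1\ge\theta/4\}$, and it enters $D_+$ before the time $6L/0.99<7L$.
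\end{proof}

\subsection{Proof of Theorem \ref{thm.pnp}}

We apply Lemma~\ref{lem.break} with $T=\nu$ and $\cR x=(x_1,-x_2,x_3)$.
Condition (i) and the convergence of the free energies hold by construction.
Condition (ii) follows from Lemma~\ref{lem.frozen}. In the units of stage $k$
and at the time $7L$, Proposition~\ref{prop.switch} puts a mass of at least
$0.9q$ of $\varrho$ into the $L^{-2}$-neighborhood of one trap. The mirror
image of this neighborhood contains only stray particles, whose mass is at
most $C/L\le0.1q$ by \eqref{7.stray}. This holds for all $m>k$ and proves
condition (iii) at the original times $7L\nu4^{-k}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
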